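\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,dx}
\newcommand{\dy}{\,dy}
\newcommand{\wt}{\widetilde}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Dual ground states for the critical nonlinear Helmholtz equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ev\'equoz and Ye\c{s}il on the equation
$$-\Delta u-k^2u=Q(x)|u|^{2^\ast-2}u,\quad u\in W^{2,2^\ast}(\RN).$$
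A dual ground state exists if $N\geq4$ and the weight $Q\geq 0$ is asymptotically periodic and flat at a maximum point, and none exists if $N=3$. Both the compactness and the energy estimate are derived from one algebraic identity for the Helmholtz resolvent. The only fact from Fourier restriction theory that we use is the Kenig-Ruiz-Sogge inequality.
\end{abstract}

\section{Introduction}
This paper is concerned with real-valued solutions of
\begin{equation}\label{eqn:nlh}
-\Delta u-k^2u=Q(x)|u|^{p-2}u,\quad u\in W^{2,p}(\RN),
\end{equation}
where $N\geq3$, $k>0$, $p=2^\ast:=\frac{2N}{N-2}$, and $Q\in L^\infty(\RN)\setminus\{0\}$ is nonnegative. Solutions decay too slowly for the usual energy to be finite. For subcritical exponents, Ev\'equoz and Weth \cite{EW} overcame this by means of the dual functional
$$
J_Q(v)=\frac1{p'}\int_{\RN}|v|^{p'}\dx-\frac12\int_{\RN}v\,\mA_Qv\dx,\quad v\in L^{p'}(\RN).
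$$
Here $p'=\frac{p}{p-1}$, $\mA_Qv=Q^{1/p}\mR_k(Q^{1/p}v)$, and $\mR_k$ is the real part of the outgoing resolvent of $-\Delta-k^2$. The mountain pass level of $J_Q$ is
$$
L_Q=\inf_P\max_{t\in[0,1]}J_Q(P(t)),
$$
where $P$ runs over the continuous paths in $L^{p'}(\RN)$ with $P(0)=0$ and $J_Q(P(1))<0$. As in \cite[Section 3.1]{EY}, a \emph{dual ground state} is a solution $u=\mR_k(Q^{1/p}v)$ of \eqref{eqn:nlh} such that $J_Q'(v)=0$ and $J_Q(v)=L_Q$. The critical case was settled by Ev\'equoz and Ye\c{s}il.

\begin{theorem}[{\cite[Theorem 1.1]{EY}}]\label{thm:main}
Let $Q\in L^\infty(\RN)\setminus\{0\}$ be nonnegative.
\begin{itemize}
\item[(i)] Problem \eqref{eqn:nlh} has a dual ground state if $N\geq4$ and the following two conditions hold.
\begin{itemize}
\item[(Q1)] $Q=Q_{\rm per}+Q_0$ with $Q_{\rm per},Q_0\geq0$, where $Q_{\rm per}$ is periodic with respect to a lattice $\Gamma$ of rank $N$, and $Q_0(x)\to0$ as $|x|\to\infty$.
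\item[(Q2)] $Q$ has a maximum point $x_0$ such that, as $x\to x_0$, the difference $Q(x_0)-Q(x)$ is $o(|x-x_0|^2)$ if $N\geq5$ and $O(|x-x_0|^2)$ if $N=4$.
\end{itemize}
\item[(ii)] Problem \eqref{eqn:nlh} has no dual ground state if $N=3$.
\end{itemize}
\end{theorem}

Rescaling $x$ and $v$ changes $J_Q$ only by a positive factor and preserves (Q1) and (Q2), so we assume from now on that
$$k=1,\qquad \|Q\|_\infty=1,$$
and we write $\mR=\mR_1$. A dual ground state exists precisely when the supremum
\begin{equation}\label{eqn:M}
M:=\sup\Bigl\{\int_{\RN}v\,\mA_Qv\dx\ :\ \|v\|_{p'}=1\Bigr\}
\end{equation}
is attained. Let $S$ be the best Sobolev constant. Like \cite{EY}, we follow the scheme of Br\'ezis and Nirenberg \cite{BN} and show that
\begin{itemize}
\item[(I)] under (Q1), $M$ is attained if $M>S^{-1}$;
\item[(II)] under (Q2), $M>S^{-1}$ if $N\geq4$.
\end{itemize}

In \cite{EY}, both steps rest on a comparison of the fundamental solutions of the Helmholtz and Laplace equations, obtained from estimates for Bessel functions and their derivatives. Step (I) also requires a frequency decomposition of the kernel, a critical version of the nonvanishing theorem of \cite{EW}, a decay estimate for functions with distant supports, and the Br\'ezis-Lieb lemma. These tools lead to local strong convergence of Palais-Smale sequences.

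We use none of them. In their place we use the identity
\begin{equation}\label{eqn:identity}
\int_{\RN}f\,\mR f\dx=\int_{\RN}(f+g)u\dx+\int_{\RN}g\,\mR g\dx,\qquad g:=f+\Delta u+u,
\end{equation}
in which $u$ is at our disposal. For (I) we take $u=(1-\Delta)^{-1}f$. The part of the quadratic form that exceeds the Sobolev bound is then controlled by subcritical norms of $u$. This produces a nonzero weak limit directly, so that strong convergence is never needed. For (II) we take a truncated instanton. The term $\int u^2$ then appears on the right-hand side of \eqref{eqn:identity}, exactly as in \cite{BN}.

Identity \eqref{eqn:identity} is a form of the resolvent identity, and our contribution lies only in these two uses of it. The other ingredients are known. The relation between $L_Q$ and $M$ is in \cite[Lemma 4.1]{E} and \cite{EY}. The summation over cells in Proposition~\ref{prop:nonvanishing} is the argument behind the compactness lemmas of Lieb \cite{Lieb83b} and Lions \cite{Lions}; see also \cite{Sabin}. In Proposition~\ref{prop:attained}, the pointwise convergence and the final change of weight are adapted from \cite{EY}. For $N=3$ we keep the kernel comparison of \cite{EY}, but we do not need the uniqueness of the Hardy-Littlewood-Sobolev optimizers. Flatness conditions like (Q2) occur in \cite{Escobar,CS}. For later developments of the dual method, with symmetric or sign-changing weights, see \cite{WY,MSY}.

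Section 2 contains the identity and its consequence for compactness. In Section 3 we reduce the problem to \eqref{eqn:M}, carry out steps (I) and (II), and treat $N=3$.

All functions are real-valued. We write $L^r=L^r(\RN)$, with norm $\|\cdot\|_r$, and similarly $W^{2,r}$. Moreover, $\ps{f}{g}=\int_{\RN}fg\dx$, $\cS$ is the Schwartz space, $B_\delta$ is the ball of radius $\delta$ about $0$, and $K:=Q^{1/p}$, so that $0\leq K\leq1$. We shall often use that $\frac1{p'}-\frac12=\frac12-\frac1p=\frac1N$.

\section{The Helmholtz resolvent}
\subsection{Classical estimates and the basic identity}
On $\cS$, the operator $\mR$ is the convolution with an even, tempered fundamental solution $\Psi$ of $-\Delta-1$. We need its explicit form only for $N=3$, where $\Psi(x)=\frac{\cos|x|}{4\pi|x|}$. Three classical results will be used.

\medskip\noindent
(a) \emph{The Kenig-Ruiz-Sogge inequality} (\cite[Theorem 2.3]{KRS}, in the form \cite[Theorem 2.1]{EW}). With $s:=\frac{2(N+1)}{N-1}$, there is $C_0>0$ such that
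\begin{equation}\label{eqn:KRS}
\|\mR f\|_q\leq C_0\|f\|_{q'}\quad\text{for }f\in\cS\text{ and }q\in\{s,p\}.
\end{equation}
Note that $p'<s'<2<p$. By density, $\mR$ extends to a bounded symmetric operator $L^{p'}\to L^p$ which commutes with translations and satisfies $(-\Delta-1)\mR f=f$.

\medskip\noindent
(b) \emph{Bessel potentials} \cite[Chapter V, Theorem 3]{Stein}. The Fourier multiplier $\mG:=(1-\Delta)^{-1}$ is bounded from $L^r$ to $W^{2,r}$ for $1<r<\infty$. By Sobolev embedding, it is bounded from $L^{p'}$ to $L^r$ for $p'\leq r\leq p$.

\medskip\noindent
(c) \emph{The sharp Sobolev inequality} $S\|u\|_p^2\leq\|\nabla u\|_2^2$ (see \cite{Lieb83a,BN}). The instantons
$$
U_\eps(x)=\eps^{-\frac{N-2}2}U(x/\eps),\qquad U(x)=\Bigl(\frac{\sqrt{N(N-2)}}{1+|x|^2}\Bigr)^{\frac{N-2}2},
$$
satisfy $-\Delta U_\eps=U_\eps^{p-1}$ and $\|U_\eps\|_p^p=S^{N/2}$. For $N=3$, the dual form of this inequality \cite{Lieb83a} is
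\begin{equation}\label{eqn:HLS}
\iint\frac{|f(x)||f(y)|}{4\pi|x-y|}\dx\dy\leq S^{-1}\|f\|_{6/5}^2,\quad\text{with equality for }f=U^5.
\end{equation}

\begin{lemma}\label{lem:identity}
Identity \eqref{eqn:identity} holds for all $f,u\in\cS$.
\end{lemma}
\begin{proof}
We have $\mR(f-g)=\Psi\ast(-\Delta u-u)=u$. Since $\mR$ is symmetric,
$\ps{f}{\mR f}-\ps{g}{\mR g}=\ps{f+g}{\mR(f-g)}=\ps{f+g}{u}$.
\end{proof}

\subsection{Local compactness and nonvanishing}
For $f\in L^{p'}$ we have $(1-\Delta)\mR f=f+2\mR f$, that is,
\begin{equation}\label{eqn:resolvent}
\mR f=\mG f+2\mG\mR f.
\end{equation}

\begin{lemma}\label{lem:local}
If $f_n\weakto f$ in $L^{p'}$, then $\mG f_n\to\mG f$ and $\mR f_n\to\mR f$ in $L^r_{\rm loc}$ for $1\leq r<p$.
\end{lemma}
\begin{proof}
Let $B$ be a ball. By (a), (b) and \eqref{eqn:resolvent}, both operators are bounded from $L^{p'}$ to $W^{2,p'}(B)$. This space embeds compactly in $L^r(B)$.
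\end{proof}

\begin{proposition}\label{prop:nonvanishing}
Let $\Gamma\subset\RN$ be a lattice of rank $N$. Suppose that $\|f_n\|_{p'}\leq1$ and $\liminf_{n}\ps{f_n}{\mR f_n}>S^{-1}$. Then there are $y_n\in\Gamma$ such that a subsequence of $f_n(\cdot+y_n)$ has a nonzero weak limit in $L^{p'}$.
\end{proposition}
\begin{proof}
Let $f\in\cS$ and $u=\mG f\in\cS$. Then $g=2u$ in \eqref{eqn:identity}, so
$$
\ps{f}{\mR f}=\ps{f}{u}+2\|u\|_2^2+4\ps{u}{\mR u}.
$$
From $S\|u\|_p^2\leq\|\nabla u\|_2^2+\|u\|_2^2=\ps{f}{u}\leq\|f\|_{p'}\|u\|_p$ we get $\ps{f}{u}\leq S^{-1}\|f\|_{p'}^2$. Using \eqref{eqn:KRS} with $q=s$, we find
$$
\ps{f}{\mR f}\leq S^{-1}\|f\|_{p'}^2+2\|\mG f\|_2^2+4C_0\|\mG f\|_{s'}^2 .
$$
By density, this holds for all $f\in L^{p'}$. Hence, for some $r\in\{s',2\}\subset(p',p)$ and along a subsequence, the functions $u_n:=\mG f_n$ are bounded away from $0$ in $L^r$. They are also bounded in $W^{2,p'}$. Let $D$ be a period cell of $\Gamma$. The Sobolev embedding on each cell $D+y$ gives
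$$
\|u_n\|_r^r\leq C\sup_{y\in\Gamma}\|u_n\|_{L^r(D+y)}^{r-p'}\sum_{y\in\Gamma}\|u_n\|_{W^{2,p'}(D+y)}^{p'}
\leq C'\sup_{y\in\Gamma}\|u_n\|_{L^r(D+y)}^{r-p'}.
$$
So there are $y_n\in\Gamma$ such that $\mG[f_n(\cdot+y_n)]=u_n(\cdot+y_n)$ is bounded away from $0$ in $L^r(D)$. The bounded sequence $f_n(\cdot+y_n)$ has a weakly convergent subsequence, and its limit is nonzero by Lemma~\ref{lem:local}.
\end{proof}

\section{The dual variational problem}
\subsection{Reduction to a maximization problem}
By the definition \eqref{eqn:M} of $M$, the $C^1$-functional
$$
F(v):=M\|v\|_{p'}^2-\ps{v}{\mA_Qv},\quad v\in L^{p'},
$$
is nonnegative, and $M$ is attained if and only if $F(v)=0$ for some $v\neq0$. We have
$$
\tfrac12F'(v)=M\|v\|_{p'}^{2-p'}|v|^{p'-2}v-\mA_Qv,\qquad J_Q'(v)=|v|^{p'-2}v-\mA_Qv .
$$

\begin{lemma}\label{lem:reduction}
Suppose that $M>0$. Then $L_Q=\frac1NM^{-N/2}$, and $J_Q\geq L_Q$ at every nontrivial critical point. There is a critical point at level $L_Q$ if and only if $M$ is attained.
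\end{lemma}
\begin{proof}
Define $\rho>0$ by $M\rho^{2-p'}=1$. We have $J_Q(v)\geq m(\|v\|_{p'})$, where $m(t)=\frac1{p'}t^{p'}-\frac M2t^2$. The function $m$ is nonnegative on $[0,\rho]$, and $m(\rho)=\frac1N\rho^{p'}=\frac1NM^{-N/2}$. Every admissible path therefore meets the sphere $\|v\|_{p'}=\rho$, and $L_Q\geq\frac1NM^{-N/2}$. Conversely, if $\|v\|_{p'}=1$ and $a:=\ps{v}{\mA_Qv}>0$, then $J_Q(tv)$ tends to $-\infty$ as $t\to\infty$ and has maximum $\frac1Na^{-N/2}$. Letting $a\to M$ gives the formula for $L_Q$.

A critical point $v\neq0$ satisfies $NJ_Q(v)=\|v\|_{p'}^{p'}=\ps{v}{\mA_Qv}\leq M\|v\|_{p'}^2$. Hence $\|v\|_{p'}\geq\rho$ and $J_Q(v)\geq L_Q$, and equality forces $F(v)=0$. If, on the other hand, $F(v)=0$ with $v\neq0$, we may assume that $\|v\|_{p'}=\rho$. Since $v$ minimizes $F$, we get $J_Q'(v)=\frac12F'(v)=0$ and $J_Q(v)=m(\rho)=L_Q$.
\end{proof}

Critical points give solutions of \eqref{eqn:nlh} by \cite[Lemma 4.3]{EW}. For completeness we include a proof, which uses the splitting of the potential due to Br\'ezis and Kato \cite{BK}.

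\begin{lemma}\label{lem:regularity}
If $J_Q'(v)=0$, then $u=\mR(Kv)$ belongs to $W^{2,p}$ and solves \eqref{eqn:nlh}.
\end{lemma}
\begin{proof}
From $|v|^{p'-2}v=Ku$ we get $Kv=Vu$ with $V:=Q|u|^{p-2}\in L^{N/2}$. Thus $u\in L^p$ solves the equation in the sense of distributions, and $u=\mG(2u+Vu)$. By (b) it suffices to show that $Vu\in L^p$, which follows if $u\in L^t$ with $t=p(p-1)$.

Let $W$ equal $V$ on $\{V>\lambda\}$ and $0$ elsewhere, and put $Tz=\mG(Wz)$. For $r\in\{p,t\}$, (b) and the inequalities of H\"older and Sobolev give $\|Tz\|_r\leq C\|W\|_{N/2}\|z\|_r$. For large $\lambda$, the operator $T$ is therefore a contraction on both $L^p$ and $L^t$. The function $z:=u-Tu=\mG((2+V-W)u)$ lies in $W^{2,p}$, and $W^{2,p}\subset L^t$ because $0<\frac1p-\frac1t=\frac{2}{N(p-1)}<\frac2N$. So the series $u=\sum_{j\geq0}T^jz$ converges in $L^t$ as well as in $L^p$.
\end{proof}

\subsection{Maximizing sequences}
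\begin{proposition}\label{prop:attained}
If {\rm(Q1)} holds and $M>S^{-1}$, then $M$ is attained.
\end{proposition}
\begin{proof}
Apply Ekeland's principle \cite{Ekeland} to $F\geq0$, starting from a maximizing sequence for \eqref{eqn:M}, and normalize. This gives $v_n$ with $\|v_n\|_{p'}=1$, $\ps{Kv_n}{\mR(Kv_n)}\to M$ and $F'(v_n)\to0$. Let $y_n\in\Gamma$ be given by Proposition~\ref{prop:nonvanishing} for $f_n=Kv_n$, and set $w_n=v_n(\cdot+y_n)$ and $K_n=K(\cdot+y_n)$. Along a subsequence,
$$
w_n\weakto w\quad\text{and}\quad K_nw_n\weakto f\neq0\quad\text{in }L^{p'},\qquad \|w\|_{p'}\leq1 .
$$
We may assume that either $|y_n|\to\infty$ or $y_n$ is constant, and in the second case we may take $y_n=0$. By (Q1), $K_n\to\wt K$ a.e., where $\wt K=Q_{\rm per}^{1/p}$ in the first case and $\wt K=K$ in the second. In both cases $0\leq\wt K\leq K$. Since $K_n\phi\to\wt K\phi$ in $L^p$ for every $\phi\in L^p$, we have $f=\wt Kw$.

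After translation, $F'(v_n)\to0$ reads
$$
M|w_n|^{p'-2}w_n-K_n\mR(K_nw_n)\to0\quad\text{in }L^p.
$$
By Lemma~\ref{lem:local}, it follows that $M|w_n|^{p'-2}w_n\to\wt K\mR f$ a.e. along a further subsequence. Hence $w_n$ converges a.e., necessarily to its weak limit $w$, and $M|w|^{p'-2}w=\wt K\mR f$. Multiplying by $w$ and integrating, we get $\ps{f}{\mR f}=M\|w\|_{p'}^{p'}$.

Finally, let $v=(\wt K/K)w$, with $v=0$ where $K=0$. Then $Kv=f\neq0$ and $|v|\leq|w|$. Since $\|w\|_{p'}\leq1$ and $p'<2$,
$$
\ps{v}{\mA_Qv}=\ps{f}{\mR f}=M\|w\|_{p'}^{p'}\geq M\|w\|_{p'}^2\geq M\|v\|_{p'}^2 .
$$
Thus $F(v)=0$ and $v\neq0$.
\end{proof}

\subsection{The strict inequality}
\begin{proposition}\label{prop:strict}
If $N\geq4$ and {\rm(Q2)} holds, then $M>S^{-1}$.
\end{proposition}
\begin{proof}
We may assume that $x_0=0$, so that $Q(x)\to Q(0)=1$ as $x\to0$. Fix $\delta>0$ such that $Q\geq\frac12$ on $B_\delta$ and $C_0|B_\delta|^{2/N}\leq\frac14$. Fix also $\varphi\in C_c^\infty(B_\delta)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $B_{\delta/2}$. For $\eps\to0$ we consider
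$$
u=\varphi U_\eps,\qquad f=\varphi U_\eps^{p-1},\qquad
\tau_\eps=\begin{cases}\eps^2,&N\geq5,\\ \eps^2|\ln\eps|,&N=4.\end{cases}
$$
Note that $\eps^{N-2}=o(\tau_\eps)$, and that there is $c>0$ such that, for small $\eps$,
$$
\|u\|_2^2\geq\eps^2\int_{|x|<\delta/(2\eps)}U^2\dx\geq 2c\,\tau_\eps .
$$

In \eqref{eqn:identity} we now have $g=u+h$ with $h=2\nabla\varphi\cdot\nabla U_\eps+U_\eps\Delta\varphi$. The function $h$ vanishes outside $B_\delta\setminus B_{\delta/2}$, and on this annulus $u$ and $h$ are uniformly $O(\eps^{(N-2)/2})$. Hence $\ps{h}{u}$ and $\|h\|_{p'}^2$ are $O(\eps^{N-2})$. H\"older's inequality gives $\|u\|_{p'}^2\leq|B_\delta|^{2/N}\|u\|_2^2$, so \eqref{eqn:KRS} with $q=p$ yields
$$
|\ps{g}{\mR g}|\leq2C_0\|u\|_{p'}^2+2C_0\|h\|_{p'}^2\leq\tfrac12\|u\|_2^2+O(\eps^{N-2}).
$$
Moreover, $\ps{f}{u}=\int\varphi^2U_\eps^p\dx=S^{N/2}+O(\eps^N)$. Therefore
\begin{equation}\label{eqn:numerator}
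\ps{f}{\mR f}=\ps{f}{u}+\|u\|_2^2+\ps{h}{u}+\ps{g}{\mR g}\geq S^{N/2}+c\,\tau_\eps+o(\tau_\eps).
\end{equation}

Let $v=f/K$ on $B_\delta$ and $v=0$ elsewhere, so that $\ps{v}{\mA_Qv}=\ps{f}{\mR f}$. On $B_\delta$ we have $K^{-p'}\leq Q^{-1}\leq1+2(1-Q)$. With $\omega(x):=(1-Q(x))/|x|^2$, this gives
$$
\|v\|_{p'}^{p'}\leq\int_{\RN}\bigl(1+2(1-Q)\bigr)U_\eps^p\dx=S^{N/2}+2\eps^2\int_{\RN}\omega(\eps x)|x|^2U^p\dx .
$$
The function $|x|^2U^p$ is integrable. By (Q2), $\omega$ is bounded, and it tends to $0$ at the origin if $N\geq5$. So the last integral is $O(1)$ if $N=4$, and $o(1)$ if $N\geq5$ by dominated convergence. In both cases $\|v\|_{p'}^{p'}\leq S^{N/2}+o(\tau_\eps)$, and hence $\|v\|_{p'}^2\leq S^{N/2+1}+o(\tau_\eps)$. Together with \eqref{eqn:numerator}, this shows that for small $\eps$
\[
M\geq\frac{S^{N/2}+c\,\tau_\eps+o(\tau_\eps)}{S^{N/2+1}+o(\tau_\eps)}>S^{-1}.\qedhere
\]
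\end{proof}

\subsection{Existence and nonexistence}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Propositions~\ref{prop:strict} and~\ref{prop:attained}, $M$ is positive and attained. Lemma~\ref{lem:reduction} gives a critical point $v$ of $J_Q$ at the level $L_Q>0$. By Lemma~\ref{lem:regularity}, $u=\mR(Kv)$ is a dual ground state. It is nontrivial because $Ku=|v|^{p'-2}v\neq0$.

(ii) Let $N=3$, so that $p'=\frac65$. For all $v\in L^{6/5}$,
\begin{equation}\label{eqn:N3}
\ps{v}{\mA_Qv}=\iint K(x)K(y)\cos|x-y|\,\frac{v(x)v(y)}{4\pi|x-y|}\dx\dy .
\end{equation}
Indeed, this holds when $Kv\in\cS$, and both sides depend continuously on $Kv\in L^{6/5}$ by \eqref{eqn:KRS} and \eqref{eqn:HLS}. Since $|K(x)K(y)\cos|x-y||<1$ for a.e. $(x,y)$, inequality \eqref{eqn:HLS} gives
\begin{equation}\label{eqn:N3strict}
\ps{v}{\mA_Qv}<S^{-1}\|v\|_{6/5}^2\quad\text{for all }v\neq0.
\end{equation}

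Now let $z$ be a Lebesgue point of $K$. Then $K(z+\eps\,\cdot)\to K(z)$ in $L^1_{\rm loc}$, and hence a.e. along some sequence $\eps\to0$. The functions $v_\eps=U_\eps^5(\cdot-z)$ satisfy $\|v_\eps\|_{6/5}=\|U^5\|_{6/5}$. Changing variables in \eqref{eqn:N3}, we get
$$
\ps{v_\eps}{\mA_Qv_\eps}=\iint K(z+\eps x)K(z+\eps y)\cos(\eps|x-y|)\,\frac{U^5(x)U^5(y)}{4\pi|x-y|}\dx\dy .
$$
By dominated convergence and the equality case of \eqref{eqn:HLS}, this tends to $K(z)^2S^{-1}\|U^5\|_{6/5}^2$ along our sequence. Thus $M\geq K(z)^2S^{-1}$ for a.e. $z$, and so $M\geq S^{-1}$. By \eqref{eqn:N3strict}, $M=S^{-1}$ and $M$ is not attained. Lemma~\ref{lem:reduction} shows that $J_Q$ has no critical point at level $L_Q$, so there is no dual ground state.
\end{proof}

\end{document}
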